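\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:\ }}
  {\unskip\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:\ }}
  {\unskip\hfill$\Box$\par\bigskip}
\newcommand{\ncr}{\widetilde{cr}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\Zet}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Possible and impossible crossing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crossing sequence of a graph lists its crossing numbers on the surfaces of
genus $0,1,2,\ldots$ Archdeacon, Bonnington and \v{S}ir\'a\v{n} conjectured that
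every strictly decreasing sequence of integers ending in $0$ occurs, both for
orientable and for nonorientable surfaces. We disprove both versions: if $g$ is
large and $N$ is large in terms of $g$, then no graph has crossing sequence
$(N,N-1,\ldots,N-g+1,0)$. We also prove that every strictly decreasing sequence
$(a_0,a_1,a_2,0)$ is an orientable crossing sequence. This extends a theorem of
DeVos, Mohar and \v{S}\'amal.
\end{abstract}

\section{Introduction}

Crossings in a drawing of a graph can be traded for handles or crosscaps, and it
is natural to ask which rates of exchange are possible. Let $cr_i(G)$ be the least
number of crossings in a drawing of $G$ on the sphere with $i$ handles, and let
$\ncr_i(G)$ be the same quantity for the sphere with $i$ crosscaps. As usual, edges
do not pass through vertices and no three edges cross at one point. The sequences
$(cr_0(G),cr_1(G),\ldots,0)$ and $(\ncr_0(G),\ncr_1(G),\ldots,0)$, each stopped at
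its first zero, are the \emph{orientable} and the \emph{nonorientable crossing
sequence} of $G$. One handle or one crosscap suffices to remove a crossing, so both
sequences are strictly decreasing. It was conjectured in \cite{ABS} that there is
no other restriction.

\begin{conjecture}[Archdeacon, Bonnington and \v{S}ir\'a\v{n}]\label{conj}
Every strictly decreasing sequence of integers that ends in $0$ is the orientable
crossing sequence of some graph, and the nonorientable crossing sequence of some
graph.
\end{conjecture}

\v{S}ir\'a\v{n} \cite{Sir} had realized the convex sequences, in which each handle
saves at most as many crossings as the one before. Archdeacon, Bonnington and
\v{S}ir\'a\v{n} \cite{ABS} realized every sequence $(a_0,a_1,0)$ in the
nonorientable case, and McConvey \cite{McC} found non-convex crossing sequences of
arbitrary length. The work closest to ours is the following theorem from
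\cite{DMS}.

\begin{theorem}[DeVos, Mohar and \v{S}\'amal]\label{thm:DMS}
For all integers $a_0>a_1>0$, some graph has orientable crossing sequence
$(a_0,a_1,0)$.
\end{theorem}

Our main result is that Conjecture~\ref{conj} is false.

\begin{theorem}\label{thm:false}
There is a constant $g_0$ such that, for every $g\ge g_0$ and every $N$ that is
sufficiently large in terms of $g$, the sequence
$$(N,\,N-1,\,\ldots,\,N-g+1,\,0)$$
is neither an orientable nor a nonorientable crossing sequence.
\end{theorem}

This follows from a general inequality. If the crossing number of a graph is large
compared with its genus, then the saving made by $h$ handles or crosscaps is
superlinear in $h$.

\begin{theorem}\label{thm:save}
There is an absolute constant $\varepsilon>0$ with the following property. For all
positive integers $\gamma$ and $h$ there is an $N_0$ such that every graph $G$ of
Euler genus at most $\gamma$ with $cr_0(G)\ge N_0$ satisfies
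$$cr_0(G)-cr_h(G)\ge\varepsilon h^{4/3}
\qquad\text{and}\qquad
\ncr_0(G)-\ncr_h(G)\ge\varepsilon h^{2}.$$
\end{theorem}

It is essential that $\varepsilon$ does not depend on $\gamma$. To prove the
theorem we compare an optimal drawing in the sphere with an embedding in a surface
of Euler genus at most $\gamma$. In Section~\ref{sec:plates} we find a planar piece
of the embedding which carries many crossings of the drawing and has a short
boundary. Here a passage through a region where the drawing and the embedding agree
counts as a single step. In Section~\ref{sec:transplants} we transplant this piece
into the drawing.

The conjecture does hold for one more term than Theorem~\ref{thm:DMS} provides.

\begin{theorem}\label{thm:four}
For all integers $a_0>a_1>a_2\ge0$ there is a graph $G$ with $cr_0(G)=a_0$,
$cr_1(G)=a_1$, $cr_2(G)=a_2$ and $cr_3(G)=0$.
\end{theorem}

The case $a_2=0$ is Theorem~\ref{thm:DMS}. Problem~1.4 of \cite{DMS} asks for graphs
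in which the first $s$ handles save an arbitrarily small fraction of what the next
handle saves. The sequences $(N,N-1,N-2,0)$ solve it for $s=2$. We do not settle
that problem for $s\ge3$. Nor do we determine the least length at which
Conjecture~\ref{conj} fails, and the constant $g_0$ given by our proof is large. We
suspect that in the orientable case Theorem~\ref{thm:four} is as far as one can go.

\begin{problem}
Is $(N,N-1,N-2,N-3,0)$ an orientable crossing sequence for every large $N$?
\end{problem}

The graphs behind Theorem~\ref{thm:four} are easy to describe in the language of
\cite{DMS}. A \emph{special graph} is a graph in which some edges are declared
\emph{thick} and some vertices \emph{rigid}, each rigid vertex having a prescribed
cyclic order of its edges. Its crossing numbers are defined using only those drawings
in which no thick edge is crossed and every prescribed order appears, either
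clockwise or counterclockwise. We use the following result, which is Lemma~1.7 of
\cite{DMS}.

\begin{lemma}\label{lem:gadget}
If all terms of the orientable crossing sequence of a special graph are finite, then
some ordinary simple graph has the same orientable crossing sequence.
\end{lemma}

Let $\ell\ge0$, $n\ge\ell+2$ and $d\ge1$. The \emph{ladder} $L(n,\ell,d)$ consists
of a thick cycle
$$C=z\,v_0v_1\ldots v_{\ell+1}\,z'\,v_{\ell+2}\ldots v_n\,u_nu_{n-1}\ldots u_0\,z$$
together with the following \emph{chords}: three thick edges $\lambda=v_0u_0$,
$\rho=v_nu_n$ and $\tau=zz'$, the ordinary edges $e_i=v_{i-1}u_i$ and
$f_i=v_iu_{i-1}$ for $1\le i\le n$, and $d-1$ further copies of $e_n$. (Parallel
edges may be subdivided.) Picture the vertices $v_i$ from left to right along the
top of $C$, with $u_i$ below $v_i$. We say that $\lambda$ lies in \emph{cell} $0$,
that $e_i$ and $f_i$ lie in cell $i$, and that $\rho$ lies in cell $n+1$. All the
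vertices $v_i$ and $u_i$ are rigid. The order at each of them is: the edge of $C$
going left, the chord of cell $i$, the chord of cell $i+1$, the edge of $C$ going
right. The copies of $e_n$ are consecutive in these orders and run side by side.

The edges $e_i$ and $f_i$ form two zigzag paths. In the plane the thick chords force
both paths onto the same side of $C$, where they cross in every cell. This mechanism
comes from the hamburger graphs of \cite{DMS}. In Section~\ref{sec:ladders} we show
that $L(n,\ell,d)$ has crossing numbers $n-1+d$, $n-1$, $\ell$ and $0$ in genus $0$,
$1$, $2$ and $3$. For standard facts on graphs in surfaces we refer to \cite{MT}.

\section{Plates}\label{sec:plates}

This section locates the piece that we shall transplant. Here and in
Lemma~\ref{lem:transplant}, $G$ is a simple $2$-connected nonplanar graph with a
fixed cellular embedding in a surface $\Sigma$ of Euler genus at most $\gamma$.
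Faces are faces of this embedding unless we say otherwise. Closed discs are
\emph{nested} if each lies in the interior of the next.

\subsection*{Common faces}

Given a drawing $D$ of $G$ in the sphere, call a face \emph{common} if it is bounded
by a cycle which has no crossed edge in $D$ and one of whose sides in $D$ is empty.
Fix a drawing $D$ with $cr_0(G)$ crossings and, subject to this, with as many common
faces as possible. The \emph{weight} $w(e)$ of an edge is the number of crossings on
it in $D$. The total weight is $W=2cr_0(G)$.

\begin{lemma}\label{lem:common}
Suppose that cycles $Z$ and $Z'$ of $G$ bound nested discs
$\Delta\subset\Delta'$ in $\Sigma$, and that $\Delta'$ contains no edge of positive
weight. Then every face in $\Delta$ is common.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ is maximal among the discs that are bounded by a cycle
and lie in the interior of $\Delta'$. Let $B$ be the bridge of $Z$ that contains
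$Z'$. As $G$ is connected, $B$ contains every edge outside $\Delta'$. Any other
bridge outside $\Delta$ would lie in the interior of $\Delta'$. By $2$-connectivity
it would contain a path between two vertices of $Z$, and this path would allow us to
enlarge $\Delta$. So $B$ contains all edges outside $\Delta$.

In $D$ the cycle $Z$ is uncrossed, so $B$ lies on one side of it. Erase the part of
$G$ that is embedded in the interior of $\Delta$, and redraw it on the other side of
$Z$ as it appears in $\Delta$. No crossing is created. The faces in $\Delta$ are
bounded by cycles, because $G\cap\Delta$ is a $2$-connected plane graph, and they
are now all common. A common face outside $\Delta$ has an edge of $B$ on its
boundary. Its empty side in $D$ therefore lies on the same side of $Z$ as $B$, and
it remains empty. By the choice of $D$, the faces in $\Delta$ were common already.
\end{proof}

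Consider the subgraph of the dual graph induced by the common faces, and choose a
spanning tree in each of its components. Call the corresponding edges of $G$
\emph{ribs}, and let $G'$ be obtained from $G$ by deleting them. Then $G'$ is
cellularly embedded in $\Sigma$ and contains every edge of positive weight. The
common faces of each tree merge into a single face of $G'$, which we call a
\emph{plate}. Plates have two properties that we need:
\begin{itemize}
\item each plate also appears as a face of $G'$ in $D$, with the same boundary walk
and the same ribs drawn across it;
\item no edge of $G'$ lies between two distinct plates.
\end{itemize}

Let $M$ be the medial graph of $G'$ in $\Sigma$. Its vertices are the midpoints of
the edges of $G'$, and we identify them with these edges. It has one edge for each
\emph{corner} of $G'$, that is, for each angle between consecutive edge-ends at a
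vertex. The graph $M$ is connected, $4$-regular and cellularly embedded. Its faces
correspond to the vertices and the faces of $G'$.

\begin{lemma}\label{lem:seven}
There are no seven cycles of $M$ which bound nested discs in $\Sigma$ containing no
vertex of $M$ of positive weight.
\end{lemma}

\begin{proof}
Suppose that $M_1,\ldots,M_7$ are such cycles, listed from the inside. For
$i\in\{2,4,6\}$, push each edge of $M_i$ onto the two half-edges of $G'$ that form
its corner. This homotopy uses only $M_i$ and faces of $M$ incident with $M_i$, so it
stays in the open annulus between $M_{i-1}$ and $M_{i+1}$. Hence this annulus
contains a cycle $Z_i$ of $G'$ which is noncontractible in it. The cycles
$Z_2,Z_4,Z_6$ bound nested discs that contain no edge of positive weight. By
Lemma~\ref{lem:common}, every face of $G$ inside $Z_4$ is common. So an edge of
$Z_2$ lies between two distinct plates, a contradiction.
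\end{proof}

\subsection*{Separators}

For $U\subseteq V(M)$, let $\delta(U)$ be the set of edges of $M$ with exactly one
end in $U$, and put
$$n(U)=w(U)+|\delta(U)|.$$
If $M[U]$ is connected, let $\Sigma_U$ be the closed surface obtained by thickening
$M[U]$ in $\Sigma$ and capping all boundary circles with discs. Write $\eg(U)$ for
its Euler genus. For pairwise disjoint sets $U$, the numbers $\eg(U)$ add up to at
most $\gamma$.

We use the following theorem of Demaine, Fomin, Hajiaghayi and Thilikos \cite{DFHT}:
\emph{there is an absolute constant $\kappa$ such that every graph of Euler genus at
most $j$ and treewidth at least $\kappa(j+1)k$ has the $k\times k$ grid as a minor.}
The next proof follows their bidimensionality method. The fact that most of a grid
in a surface is flat is also known; see \cite{GRS}.

\begin{lemma}\label{lem:tw}
There are constants $1\le K_0\le K_1\le\cdots$, where $K_j$ depends only on $j$, with
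the following property. If $M[U]$ is connected and $\eg(U)\le j$, then $M[U]$ has a
tree-decomposition whose bags have at most $K_j\sqrt{n(U)}$ vertices.
\end{lemma}

\begin{proof}
Mark the vertices of $U$ that have positive weight or are incident with
$\delta(U)$. Note that $n(U)\ge1$, and that at most $n(U)$ vertices are marked. A
face of $M[U]$ in $\Sigma_U$ with no marked vertex on its boundary is a face of $M$.
So by Lemma~\ref{lem:seven}, no seven cycles of $M[U]$ bound nested discs in
$\Sigma_U$ that are free of marked vertices.

Suppose that $M[U]$ has a $k\times k$ grid minor, with $k\ge3$. By deleting edges and
vertices and contracting trees, we embed the grid in $\Sigma_U$. It has $k^2$
vertices and $2k(k-1)$ edges. By Euler's formula, the number $f$ of its faces that
are discs is at least $(k-1)^2+1-j$. Each of these is either bounded by a unit square
of the grid or has length at least $6$. If $f_4$ of them are of the first kind, then
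$4f_4+6(f-f_4)\le4k(k-1)$, and so
$$f_4\ge 3f-2k(k-1)\ge (k-1)^2-2k-3j.$$
The image of a marked vertex lies in the closure of at most four of these faces.
Hence all but at most $2k+3j+4n(U)$ unit squares bound a disc face whose closure
contains no such image.

If $\lfloor(k-1)/13\rfloor^2>2k+3j+4n(U)$, then some $13\times13$ block of unit
squares contains no exceptional square. This block is a disc with seven concentric
cycles. They lift to seven cycles of $M[U]$ of the kind we have excluded. Thus
$k=O(\sqrt{n(U)+j})$, and the theorem quoted above completes the proof.
\end{proof}

We now separate repeatedly, in the manner of Lipton and Tarjan \cite{LT}. Put
$A=768K_0$. This is an absolute constant.

\begin{lemma}\label{lem:piece}
Let $r\ge A^2$. If $W$ is sufficiently large in terms of $\gamma$ and $r$, then there
is a set $U\subseteq E(G')=V(M)$ satisfying one of the following.
\begin{enumerate}
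\item[(a)] $|U|\le\lceil\sqrt r\,\rceil$ and $w(U)\ge r/A$.
\item[(b)] $r\le w(U)\le2r$, $|\delta(U)|\le A\sqrt r$, and $\eg(U')=0$ for the
vertex set $U'$ of every component of $M[U]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=r(K_\gamma/K_0)^2$ and assume that $W\ge4(\gamma R+r)$. We build a set
$S\subseteq V(M)$, initially empty. The vertex sets of the components of $M-S$ are
called \emph{parts}. The \emph{threshold} $R(U)$ of a part is $r$ if $\eg(U)=0$, and
$R$ otherwise.

As long as some part $U$ has $n(U)>R(U)$, we split it as follows. Give each vertex of
$U$ a mass equal to its weight plus the number of edges of $\delta(U)$ incident with
it. In the tree-decomposition from Lemma~\ref{lem:tw} there is a bag whose deletion
leaves no component with more than half of the total mass $n(U)$. Add this bag to
$S$. Its size is at most
\begin{equation}\label{eq:bag}
\frac{K_0}{\sqrt r}\;n(U)\,\sqrt{\frac{R(U)}{n(U)}}\ \le\ \frac{n(U)}{96}.
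\end{equation}
So every new part $U'$ satisfies $n(U')\le n(U)/2+4n(U)/96\le\frac23n(U)$.

Let $S$ now be the final set. Any pairwise disjoint parts, taken from any stages of
the process, satisfy $\sum n(U)\le W+4|S|$. Group the parts that were split according
to whether $\eg(U)=0$, and according to the integer $i\ge0$ for which
$(3/2)^i<n(U)/R(U)\le(3/2)^{i+1}$. The parts in one group are pairwise disjoint,
since $n$ drops by a factor of at least $3/2$ at each split. By \eqref{eq:bag},
$$|S|\le\frac{2K_0}{\sqrt r}\,(W+4|S|)\sum_{i\ge0}(2/3)^{i/2}
\le\frac{12K_0}{\sqrt r}\,(W+4|S|).$$
Hence $|S|\le24K_0W/\sqrt r$.

If $w(S)\ge W/2$, then the average weight in $S$ is at least $\sqrt r/(48K_0)$. The
$\lceil\sqrt r\,\rceil$ heaviest elements of $S$, or all of $S$ if it has fewer
elements, then satisfy (a).

Suppose that $w(S)<W/2$. At most $\gamma$ final parts have positive Euler genus, and
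each of them has weight at most $R$. The other final parts therefore have total
weight at least $W/4$. Each of them has weight at most $r$, and together they have at
most $4|S|\le96K_0W/\sqrt r$ boundary edges. List those of positive weight in
nondecreasing order of the ratio $|\delta|/w$. Let $U$ be the union of the shortest
initial segment of weight at least $r$. Then $w(U)\le2r$ and
$|\delta(U)|/w(U)\le384K_0/\sqrt r$. Distinct parts are nonadjacent in $M$, so the
chosen parts are the components of $M[U]$, and (b) holds.
\end{proof}

\section{Transplants}\label{sec:transplants}

We now redraw the piece given by Lemma~\ref{lem:piece} as it appears in $\Sigma$, and
deduce Theorems~\ref{thm:save} and~\ref{thm:false}. Its boundary may cross a huge
number of ribs, but all the ribs met in one passage through a plate can share a
handle.

\begin{lemma}\label{lem:transplant}
Let $U\subseteq E(G')$ be such that $\eg(U')=0$ for the vertex set $U'$ of every
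component of $M[U]$. Put $b=|\delta(U)|$ and $w=w(U)$. Then
\begin{enumerate}
\item[(i)] $\ncr_h(G)\le cr_0(G)-w/2$ whenever $h\ge2b+1$;
\item[(ii)] $cr_h(G)\le cr_0(G)-w/2$ whenever $h\ge4b+\sqrt{2bw}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a corner of $G'$ \emph{inner} if both of its edges are in $U$, and \emph{mixed}
if exactly one is. There are $b$ mixed corners.

Let $P$ be the graph with edge set $U$ obtained as follows. A vertex of $G'$ all of
whose edges are in $U$ is kept as it is. At any other vertex, each maximal run of
consecutive edges of $U$ receives its own copy of the vertex. We call these copies
\emph{split vertices}. Each run lies between two mixed corners, so there are $b/2$
split vertices. A thickening of $P$ in $\Sigma$ is homeomorphic to a thickening of
$M[U]$ in which the boundary circles around the kept vertices have been capped. So
the thickening of each component of $P$ embeds in a sphere, and we use a separate
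sphere for each component.

A plate is \emph{full} if all of its boundary edges are in $U$. A full plate is a
face of $P$ in one of these spheres. Draw its ribs there, and let $\widehat P$ be the
plane graph obtained by doing this for all full plates.

Now consider the plates that are not full. An \emph{interval} is a maximal subwalk of
the boundary of such a plate that consists of edges of $U$. Each interval lies
between two mixed corners, so there are at most $b/2$ intervals. For an interval $Q$
with at least one inner corner, take a thin disc in the plate which runs along $Q$
and meets the ribs precisely in short terminal segments at the inner corners of $Q$.
We call this disc the \emph{lens} of $Q$. The lenses can be chosen with disjoint
interiors and inside the thickening of $P$. Each lens thus appears twice: in the
sphere of $D$, and in a face of $\widehat P$.

\medskip\noindent\emph{Proof of (i).}
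Erase from $D$ the edges of $U$, the ribs of the full plates, the segments of ribs in
the lenses, and the vertices that were kept in $P$. This removes at least $w/2$
crossings. Everything that was erased is drawn without crossings on the spheres of
$\widehat P$, once we add the segments in the lenses there. We reassemble $G$ by
adding tubes of two kinds.
\begin{itemize}
\item For each lens, the loose ends of ribs lie along an arc, in the same order in
both copies of the lens. One tube carries all of these ribs side by side and
reconnects them.
\item For each split vertex, one tube carries a new edge from it to the original
vertex in $D$. We then contract this uncrossed edge.
\end{itemize}
We have added at most $b$ tubes to a union of spheres and created no crossing. If the
resulting surface is disconnected, take the connected sum of its components. Its
Euler genus is at most $2b$, and adding crosscaps proves (i).

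\medskip\noindent\emph{Proof of (ii).}
Orient all the spheres. A lens is \emph{positive} if its two copies receive the same
orientation, and \emph{negative} otherwise. The tubes for split vertices and for
positive lenses can be attached consistently with the orientations. The negative
lenses need more work.

Let $X^+$ and $X^-$ be the sets of vertices of $\widehat P$ at the inner corners of
intervals with positive and negative lenses, respectively. By Menger's theorem there
are, for some $k$, a family of $k$ disjoint $X^+$--$X^-$ paths in $\widehat P$ and a
set $T$ of $k$ vertices meeting all such paths. Write $\widehat P=P^+\cup P^-$, where
$P^+$ and $P^-$ are edge-disjoint, $V(P^+)\cap V(P^-)=T$, $X^+\subseteq V(P^+)$ and
$X^-\subseteq V(P^-)$. Take two copies of the spheres of $\widehat P$. Draw $P^+$ and
the positive lenses on the first copy. Draw $P^-$ and the negative lenses on the
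second, and reverse its orientation. Now every lens is positive. Reassemble $G$ as
before, using $k$ more tubes to identify the two copies of each vertex of $T$. The
surface is orientable and has genus at most $b+k$. It remains to bound $k$.

At most $b/2$ of the $k$ paths contain a split vertex, and we discard them. The
others are pairwise disjoint paths of $G$. Choose a point inside each lens. Extend
each remaining path, within a positive lens at one end and a negative lens at the
other, to the chosen points. This can be done so that the extended paths are
internally disjoint on the spheres of $\widehat P$. The pairs of lenses that they
join therefore form a simple bipartite planar graph on at most $b/2$ vertices. So
there are at most $b$ such pairs. Let $t_1,t_2,\ldots$ be the numbers of paths
joining them.

Consider three paths that join the same pair. Three internally disjoint arcs between
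two points of an oriented sphere have opposite cyclic orders at their two ends. This
applies on the sphere of $\widehat P$, with its original orientation. In $D$ the
order in the positive lens is unchanged and the order in the negative lens is
reversed, so the two orders are equal. Hence two of the three paths cross each other
in $D$; otherwise, by shortcutting any self-crossings, we would obtain three
internally disjoint arcs with equal orders.

By Mantel's theorem, at least $\binom{t_i}{2}-t_i^2/4=t_i(t_i-2)/4$ pairs of the
$t_i$ paths cross. These crossings are all distinct and are between edges of $U$, so
there are at most $w/2$ of them altogether. It follows that
$\sum_i\max\{t_i-2,0\}^2\le2w$. By the Cauchy--Schwarz inequality,
$$k\le\frac b2+\sum_it_i\le\frac b2+2b+\sqrt{2bw}.$$
Thus $b+k\le4b+\sqrt{2bw}$, as required.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:save}}
By subdividing edges we may assume that $G$ is simple. Both $cr_0$ and the Euler
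genus are additive over blocks (see \cite{MT} for the latter). So $G$ has at most
$\gamma$ nonplanar blocks, and one of them, say $B$, has $cr_0(B)\ge cr_0(G)/\gamma$.
Any drawing of $B$ in any surface extends to a drawing of $G$ with
$cr_0(G)-cr_0(B)$ further crossings. We may therefore assume that $G$ is
$2$-connected. An embedding of $G$ of minimum Euler genus is cellular, so the
preceding lemmas apply.

Let $r\ge A^2$, let $cr_0(G)$ be large in terms of $\gamma$ and $r$, and take $U$
from Lemma~\ref{lem:piece}. In case (a), reroute each edge of $U$ through a handle of
its own. In case (b), apply Lemma~\ref{lem:transplant} with $b\le A\sqrt r$ and
$r\le w\le2r$. In both cases at least $r/(2A)$ crossings can be saved with at most
$6Ar^{3/4}$ handles, and also with at most $3A\sqrt r$ crosscaps.

Take $r=(h/6A)^{4/3}$ for the first inequality and $r=(h/3A)^2$ for the second. This
proves the theorem for all $h$ above an absolute constant. For smaller $h$ at least
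one crossing is saved, so it suffices to decrease $\varepsilon$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:false}}
Choose $g_0$ so that $\varepsilon(g_0-1)^{1/3}>1$, and let $g\ge g_0$. A graph with
the given crossing sequence, of either kind, has Euler genus at most $2g$. Its first
$g-1$ handles or crosscaps save exactly $g-1$ crossings. For large $N$ this
contradicts Theorem~\ref{thm:save} with $\gamma=2g$ and $h=g-1$.
\end{proofof}

\section{Ladders}\label{sec:ladders}

In this section we determine the crossing sequence of the ladder and so prove
Theorem~\ref{thm:four}. We begin with the drawings.

\begin{lemma}\label{lem:upper}
The ladder $L(n,\ell,d)$ has drawings with $n-1+d$, $n-1$, $\ell$ and $0$ crossings
on the orientable surfaces of genus $0$, $1$, $2$ and $3$, respectively.
\end{lemma}

\begin{proof}
Draw $\tau$ outside $C$ and all other chords inside, so that the only crossings are
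those of $e_i$ with $f_i$. There are $n-1+d$ of them. A deleted edge can always be
put back through a new handle, without crossings and with its ends in the positions
prescribed by the rigid vertices. Doing this for $f_n$ leaves $n-1$ crossings on the
torus.

Return to the plane drawing, and delete $e_{\ell+1}$ and $\rho$. Reflect the zigzag
path $u_{\ell+1}v_{\ell+2}u_{\ell+3}\ldots$, which continues as far as $u_n$ or
$v_n$, to the outside of $C$. (The copies of $e_n$ stay together.) The path does not
cross $\tau$, since all of its vertices come after $z'$ on $C$. Only the crossings in
cells $1,\ldots,\ell$ remain, and two handles restore the deleted edges.

Finally, delete $\lambda$, $\rho$ and $\tau$, and draw the two complete zigzag paths
on opposite sides of $C$. Three handles then give an embedding.
\end{proof}

For the lower bounds we use the intersection form modulo $2$. It is a standard tool
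for bounding genus from below; see for instance \cite{FK}. Fix a drawing of
$L(n,\ell,1)$ with $k$ crossings on the orientable surface of genus $h$, respecting
the thick edges and the rigid vertices. Let $H$ be the first homology group of the
surface over $\Zet_2$. It has dimension $2h$, and its intersection form
$\ip{\cdot}{\cdot}$ is alternating and nondegenerate. In particular, a subspace on
which the form vanishes has dimension at most $h$.

Label the two local sides of $C$ by the elements of $\Zet_2$. At each vertex $p$, all
chords leave $C$ on the same side, which we denote by $\sigma(p)$. Put
$$x_i=\sigma(v_i)+\sigma(u_i)\quad(0\le i\le n),\qquad x_{-1}=x_{n+1}=0.$$
At each rigid vertex, slide the two chord ends slightly apart along $C$, in their
prescribed order. Order the points of $C$ linearly, starting at $z$, as in the
definition of $C$. A chord with ends $p<q$, together with the arc $[p,q]$ of $C$,
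forms a closed curve. We use the name of the chord for the class of this curve in
$H$. We write $c$ for the class of $C$.

Let $a$ and $a'$ be chords with ends $p<q$ and $p'<q'$, where $p<p'<q$, and suppose
that they cross $cr(a,a')$ times. Their closed curves share an arc of $C$. Comparing
the sides on which they enter and leave this arc, we get
\begin{equation}\label{eq:form}
\ip{a}{a'}=cr(a,a')+
\begin{cases}
\sigma(p')+\sigma(q')&\text{if }q'<q,\\
1+\sigma(p')+\sigma(q)&\text{if }q<q'.
\end{cases}
\end{equation}
Similarly $\ip{c}{a'}=\sigma(p')+\sigma(q')$. The first case of \eqref{eq:form}
applies when $a'$ lies in a later cell than $a$. The second applies to the pair
$e_i,f_i$, and gives $\ip{e_i}{f_i}=cr(e_i,f_i)+1+x_i$.

To treat all cells alike, put $e_0=\lambda$, $f_0=c$, $e_{n+1}=\rho$ and $f_{n+1}=0$.
We call $e_i$ and $f_i$ the two \emph{members} of cell $i$, and distinguish members
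even if they are equal in $H$. We define \emph{conflicts} between members as follows.
\begin{itemize}
\item A member $a$ conflicts with a member $a'$ of a later cell if
$\ip{a}{a'}\ne\ip{c}{a'}$.
\item The members $e_i$ and $f_i$ conflict if $\ip{e_i}{f_i}=x_i$.
\end{itemize}
Each of the cells $0$ and $n+1$ has an internal conflict. By \eqref{eq:form}, every
other conflict is a pair of chords that cross an odd number of times. So there are at
most $k+2$ conflicts.

Put $m_i=e_i+f_i$, so that $\ip{m_i}{c}=x_{i-1}+x_i$. A member $a$ is \emph{twisted}
if $\ip{a}{c}=1$. Cell $i$ is
\begin{itemize}
\item a \emph{wall} if $x_{i-1}\ne x_i$, in which case exactly one member is twisted;
\item \emph{folded} if $x_{i-1}=x_i=0$;
\item \emph{unfolded} if $x_{i-1}=x_i=1$ and neither member is twisted;
\item \emph{reversed} if $x_{i-1}=x_i=1$ and both members are twisted.
\end{itemize}
Every cell is of exactly one of these types. The definition of a conflict gives the
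following rule.
\begin{quote}
$(*)$\ \ If cell $i$ is not a wall and $a$ is a member of another cell, then
$\ip{m_i}{a}$ is the parity of the number of conflicts between $a$ and the members of
cell $i$.
\end{quote}

\begin{lemma}\label{lem:lower}
If $h\le1$, then $k\ge n-h$. If $h=2$, then $k\ge\ell$.
\end{lemma}

\begin{proof}
Assume that $h\le2$. Form the multigraph whose vertices are the cells, with an edge
or a loop for each conflict. Let $s$ be the first unfolded cell that is isolated in
this multigraph, and put $s=n+2$ if there is none. Note that $s\notin\{0,n+1\}$.

Suppose that $s\le n$. Since $x_{s-1}=x_s=1$, there is a wall before $s$ and a wall
after $s$. Let $y$ and $y'$ be their respective twisted members. The vectors $c$,
$e_s$ and $m_s$ are pairwise orthogonal, and their products with $(y,y')$ are
$(1,1)$, $(0,1)$ and $(0,0)$, respectively. So $c$ and $e_s$ are independent, whence
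$h=2$. It follows that $m_s=0$, as otherwise all three vectors would be independent.
But if $s\le\ell+1$, then the second case of \eqref{eq:form} gives
$$\ip{\tau}{m_s}=\sigma(v_{s-1})+\sigma(v_s)=\ip{e_s}{c}+x_s=1.$$
We have shown that
\begin{equation}\label{eq:s}
s\le n\quad\Longrightarrow\quad h=2\ \text{ and }\ s\ge\ell+2.
\end{equation}

Divide the cells $0,\ldots,s-1$ into the set $Y$ of folded and unfolded cells and the
set $Z$ of walls and reversed cells. Let $T_1,\ldots,T_t$ be those components of the
multigraph that are trees and are contained in $Y$. Any other component contains a
cycle or a vertex outside $Y$, so it has at least as many edges incident with $Y$ as
it has vertices in $Y$. Hence at least $|Y|-t$ conflicts involve a cell of $Y$.

For each $j$, choose a cell $i$ in $T_j$ and put $\mu_j=m_i$. By $(*)$, $\mu_j$ is
orthogonal to all members of cells outside $T_j$, and it is also orthogonal to $c$.
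On the other hand, $\mu_j$ has product $1$ with some member of a cell of $T_j$.
Indeed, if $T_j=\{i\}$, then cell $i$ is folded by the choice of $s$, and
$\ip{m_i}{e_i}=1$. Otherwise we apply $(*)$ to an edge of $T_j$ at $i$. So the
vectors $\mu_j$ are independent and pairwise orthogonal.

Let $I$ be the span of the $\mu_j$, together with $e_s$ if $s\le n$. In the latter
case $e_s$ is orthogonal to $c$ and to all members of earlier cells. It is
independent of the $\mu_j$, as its product with $y'$ shows. So the form vanishes on
$I$, and $I^\perp$ contains $c$ and all members of cells in $Z$. The form induces a
nondegenerate form on $H'=I^\perp/I$, which has dimension $2h'$, where
$$h'=h-t\ \text{ if }s=n+2,\qquad h'=h-t-1\ \text{ if }s\le n.$$

\medskip\noindent{\bf Claim:}
There are at least $|Z|-h'$ conflicts between members of cells in $Z$.

\medskip
We work in $H'$. Put $\zeta=|Z|$; we may assume that $\zeta\ge1$. Choose twisted
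members $y_1,\ldots,y_\zeta$, one from each cell of $Z$, in order. Their existence
shows that $h'\ge1$. The first cell of $Z$ is a wall at which $x$ changes from $0$ to
$1$. Let $a$ be its untwisted member and put $\xi=a+c$. Then $\ip{\xi}{c}=0$, and
$a$ conflicts with no $y_i$ precisely when
\begin{equation}\label{eq:xi}
\ip{\xi}{y_1}=1\quad\text{and}\quad\ip{\xi}{y_i}=0\ \text{ for }i\ne1.
\end{equation}
If $h'=2$, then $s=n+2$, so the last cell of $Z$ is a wall at which $x$ changes from
$1$ to $0$. Let $\xi'$ be its untwisted member. Then $\ip{\xi'}{c}=0$, and $\xi'$
conflicts with no $y_i$ precisely when
\begin{equation}\label{eq:xi2}
\ip{\xi'}{y_\zeta}=1\quad\text{and}\quad\ip{\xi'}{y_i}=0\ \text{ for }i\ne\zeta.
\end{equation}

Let $F$ be a largest conflict-free subset of $\{y_1,\ldots,y_\zeta\}$. There are at
least $\zeta-|F|$ conflicts among the $y_i$, because deleting one member of each
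conflict leaves a conflict-free set. Any two of the vectors in the list consisting of
$F$ and $c$ have product $1$. Over $\Zet_2$, a square matrix of even order with zeros
on the diagonal and ones elsewhere is nonsingular. Hence $|F|\le2h'$. Moreover, if
$|F|=2h'$, then $F$ is a basis of $H'$ and $c$ is the sum of its elements.

Suppose that $|F|=2h'$. Then \eqref{eq:xi} cannot hold: it would give
$\ip{\xi}{c}=1$ if $y_1\in F$, and $\xi=0$ if $y_1\notin F$. So $a$ conflicts with
some $y_i$. If $h'=2$, the same argument shows that $\xi'$ conflicts with some $y_i$.
In all we have at least $(\zeta-2h')+h'$ conflicts, as claimed.

Suppose now that $|F|<2h'$. There are at least $\zeta-2h'+1$ conflicts among the
$y_i$, which suffices if $h'=1$. If $h'=2$, we may assume that $\zeta\ge3$, and we
need one more conflict. If there is none, then \eqref{eq:xi} and \eqref{eq:xi2} hold,
and $\ip{\xi}{\xi'}=\ip{a}{\xi'}=0$. So $\xi$ and $\xi'$ span a $2$-dimensional
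subspace which is its own orthogonal complement in $H'$, and which therefore contains
$c$. This is impossible, because $\ip{\xi}{y_2}=\ip{\xi'}{y_2}=0$ while
$\ip{c}{y_2}=1$. The Claim is proved.

\medskip
Altogether we have found at least $|Y|-t+|Z|-h'=s-t-h'$ conflicts. If $s=n+2$, this
gives $k+2\ge n+2-h$. So $k\ge n-h$, which is at least $\ell$. If $s\le n$, then
$h=2$ by \eqref{eq:s}, and we have found $s-1$ conflicts. They do not include the
internal conflict of cell $n+1$. Hence $k\ge s-2\ge\ell$, again by \eqref{eq:s}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:four}}
Put $n=a_1+1$, $\ell=a_2$ and $d=a_0-a_1$. Then $n\ge\ell+2$ and $d\ge1$. Let
$L=L(n,\ell,d)$. Every drawing of $L$ contains a drawing of $L(n,\ell,1)$, so
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $cr_1(L)=a_1$, $cr_2(L)=a_2$ and
$cr_3(L)=0$.

In the sphere we have $H=0$, so there are no walls and every $x_i$ is $0$. By
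\eqref{eq:form}, $e_i$ crosses $f_i$ for each $i$ with $1\le i\le n$. The same argument
applies to each copy of $e_n$. Together with Lemma~\ref{lem:upper}, this gives
$cr_0(L)=n-1+d=a_0$. By Lemma~\ref{lem:gadget}, some ordinary simple graph has the
same crossing sequence as~$L$.
\end{proofof}

\end{document}
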